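# Buying Private Data with Correlated Costs: Ex-Post Rationality and Optimal Payments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Lyu showed how to buy an accurate, differentially private count from people whose privacy costs are correlated with their data. Their mechanism is individually rational only in expectation, and its payment is compared only with restricted benchmarks. In their model, we obtain the same accuracy with ex-post individual rationality and with payments whose distribution does not depend on the data. We also determine, up to constants, the least payment at which any bounded-round mechanism can give their guarantees. Under a mild growth condition on costs, one adaptive mechanism attains this minimum for every population simultaneously, and it can be polynomially cheaper than theirs.

## 1. Model

We use the model of Fleischer and Lyu [FL], allowing interaction.

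There are $n$ players. Player $i$ has data $D_i\in[h]$, where $h\ge2$, and a private cost $v_i\sim F_{D_i}$. Costs are independent given $D$, and the distributions $F_j$ on $[0,\infty)$ are public. Let $n_j=|\{i:D_i=j\}|$.

A mechanism exchanges messages with the players and may read $D_i$ with player $i$'s consent, which is binding. It outputs payments $p_i$ and an estimate $\hat s$ of $n_1$. Its *view* $V$ consists of its coins, the messages and the entries read. Unless stated otherwise, players follow prescribed ("truthful") strategies, and probabilities are over coins and costs.

The indicator $x_i=x_i(V)$ records whether the mechanism has learned anything about $D_i$. It equals 1 if $D_i$ is read, and it satisfies:

> **(P)** The law of $V$ restricted to $\{x_i=0\}$ does not change when only $D_i$ changes.

For a product prior of full support, (P) says that the posterior of $D_i$ equals its prior whenever $x_i=0$. Player $i$ has utility $p_i-\varepsilon x_iv_i$. The mechanism is:

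- **Bayesian incentive compatible (BIC)** if, for every $D$, truthful play maximizes each player's expected utility when the others are truthful. It is **dominant-strategy truthful** if this holds whatever the others do.
- **Interim individually rational (IR)** if expected utility given $D$ and $v_i$ is nonnegative. It is **ex-post IR** if realized utility is always nonnegative.
- **Perfectly data private** if $\mathbb E[p_i\mid x_i=1,D,v_i]\ge\varepsilon v_i$.
- **$k$-accurate** if $\Pr[|\hat s-n_1|\ge k]\le1/3$ for every $D$.

An output is **$\varepsilon$-differentially private ($\varepsilon$-DP)** if changing one entry of $D$ changes the probability of every event by a factor of at most $e^\varepsilon$. As in [FL], this probability includes the draw of the costs.

Write
$$\alpha_j(u)=\inf\{v:F_j(v)\ge u\},\qquad \alpha(u)=\max_j\alpha_j(u),\qquad q(\rho)=\frac{\rho}{1+\rho}.$$
Then $v_i=\alpha_{D_i}(u_i)$, where the *rank* $u_i$ is uniform on $(0,1)$ whatever $D_i$ is. At an atom of $F_j$, the player generates her rank with a private coin. A player's type is $(D_i,u_i)\in[h]\times(0,1)$. We write $\mathrm{Lap}(\sigma)$ for fresh Laplace noise of scale $\sigma$.

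## 2. Previous and new results

### Previous results

Ghosh and Roth [GR] introduced the problem and proved an impossibility theorem for unbounded costs arbitrarily correlated with data. Nissim, Vadhan and Xiao [NVX] strengthened it.

Fleischer and Lyu avoid this impossibility by offering data value $j$ the expected payment $\varepsilon\alpha_j(c)$, so that everyone accepts with the same probability $c$. Their main theorem says that this mechanism is BIC, interim IR and perfectly data private, and that the estimate and each payment are separately $\varepsilon$-DP. Their proof also gives dominant-strategy truthfulness. Their worst-case accuracy bound is
$$k(c)=\sqrt{3\big(n(1-c)/c+2/(\varepsilon c)^2\big)},$$
which is $O(1/\varepsilon)$ when $c/(1-c)=\Omega(1+n\varepsilon^2)$.

Their expected payment is $\varepsilon c\sum_jn_j\alpha_j(c)$, or $\varepsilon cn\alpha(c)$ in the worst case. Payments carry Laplace noise, so a participant's payment can be negative with probability close to $1/2$. Their approximation ratios (2, or a distribution-dependent $2r$) compare only with mechanisms that buy an unbiased sample of the same size.

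To my knowledge, this theorem is still the best in its model. Related work changes the problem:

- [LR] relaxes individual rationality.
- [NVX] restricts privacy loss to monotonic valuations.
- [RS, CILSZ] optimize surveys without a privacy guarantee.
- [BH] treats irregular costs in posted-price procurement, also without privacy.
- [FMMO] assumes that costs are independent of data.

### New results

**Theorem 1.** Let the $F_j$ be arbitrary, let $\varepsilon,\eta>0$, and let $0<q<c<1$. There is a one-round mechanism such that:

1. It is dominant-strategy truthful, perfectly data private and **ex-post IR**. Payments are never negative.
2. The payment vector has **the same distribution for every database**.
3. The whole output $(\hat s,p_1,\dots,p_n)$ is $\varepsilon$-DP.
4. It is $k(q)$-accurate. In particular, it is $O(1/\varepsilon)$-accurate if $q/(1-q)\ge1+n\varepsilon^2$.
5. Its expected total payment is at most $\varepsilon n\alpha(c)+\eta$.

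If ex-post IR is weakened to interim IR, everything else holds with payment at most $\varepsilon cn\alpha(c)+\eta$.

We may take $q$ arbitrarily close to $c$. Ex-post IR therefore costs a factor $1/c$ over the worst-case payment of [FL]. In the range of item 4 this factor is at most 2, and it tends to 1 as $n\varepsilon^2\to\infty$.

Call the costs *$\kappa$-doubling* if $0<\alpha_j(q(2\rho))\le\kappa\,\alpha_j(q(\rho))$ for all $j$ and $\rho>0$. Uniform, exponential, Pareto and log-normal costs are doubling. So is every distribution supported on a compact subset of $(0,\infty)$.

**Theorem 2.** There is an absolute constant $K$ with the following property. Let $\varepsilon\le1$ and $k\ge K/\varepsilon$, and let the costs be $\kappa$-doubling. For each row below there is a dominant-strategy truthful, perfectly data private, $k$-accurate mechanism whose whole output is $\varepsilon$-DP. On every database, its expected total payment is as shown, where
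$$m=\min(n_1,n-n_1),\qquad q_*=q\big((m+k)/k^2\big).$$

| Requirement | Expected total payment |
|---|---|
| (I) interim IR | $O_\kappa\big(\varepsilon q_*\sum_jn_j\alpha_j(q_*)\big)$ |
| (N) interim IR and nonnegative payments | $O_\kappa\big(\varepsilon q_*n\,\alpha(q_*)\big)$ |
| (X) ex-post IR | $O_\kappa\big(\varepsilon n\,\alpha(q_*)\big)$ |

If the $D_i$ are i.i.d. from a distribution $\pi$, the same bounds hold with $n_j$ replaced by $n\pi_j$ throughout. The mechanisms know neither $m$ nor $\pi$.

For the remaining results, the $F_j$ are continuous. A mechanism may use any bounded number of rounds, standard Borel message spaces, integrable payments and any estimator.

**Theorem 3.** There is an absolute constant $\gamma>0$ with the following property. Let $1\le k\le\gamma n$, let the $D_i$ be i.i.d. from $\pi$, and put
$$m=n\min(\pi_1,1-\pi_1),\qquad c=q\big(\gamma(m+k)/k^2\big).$$
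Every BIC, interim IR, $k$-accurate mechanism has expected total payment at least
$$\tfrac1{16}\,\varepsilon cn\sum_j\pi_j\alpha_j(c).$$
If each payment is also nonnegative and $\varepsilon$-DP, the bound improves to $\frac1{16}e^{-\varepsilon}\varepsilon cn\,\alpha(c)$.

For continuous doubling costs, rows (I) and (N) are thus **optimal up to a factor $O_\kappa(1)$ for every $\pi$**, even against mechanisms tailored to $\pi$. Row (X) is optimal whenever $m=\Omega(k^2)$.

Here are two comparisons, with $h=2$ and accuracy $O(1/\varepsilon)$.

- Take Pareto costs $\alpha_j(u)=j(1-u)^{-1/2}$, $\varepsilon=1$ and $m=\sqrt n$. Then [FL] pays $\Theta(n^{3/2})$. We pay the optimal $\Theta(n^{5/4})$, with ex-post IR.
- Take exponential costs with means 1 and 2, $\varepsilon=n^{-1/2}$ and $m=n^{3/4}$. Then [FL] pays $\Theta(\sqrt n)$. We pay $O(1)$ with nonnegative payments, and $O(n^{1/4})$ with ex-post IR.

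As [FL] observe, the revelation principle is unavailable in this model. Our lower bound uses the following substitute.

**Theorem 4 (rank invariance).** In every BIC mechanism, for each $i$ and $D_{-i}$, the functions
$$a_j(u)=\Pr[x_i=1\mid D_i=j,\ u_i=u],\qquad j\in[h],$$
agree almost everywhere.

Our nonnegative payments include rare, unbounded prizes. In general these cannot be avoided without losing a factor of order $1/\varepsilon$.

**Proposition 5.** In Theorem 3, let $h=2$, let $\varepsilon\le1$, and let $F_j$ be exponential with mean $j$. If each payment is $\varepsilon$-DP and lies in some bounded interval $[0,B]$, then the expected total payment is at least $cn\alpha_1(c)/32$.

**Scope.** Like [FL], we assume known cost distributions and risk-neutral players. Our privacy proofs use the averaging over costs in their definition of DP. For ex-post IR with $m\ll k^2$, a gap of order $1/q_*$ remains between our bounds.

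**Borrowed ideas.** Equalizing participation across data values is due to [FL]. Strack and Yang [SY] study ranks as privacy-preserving signals. Eilat, Eliaz and Mu [EEM] use random payments to hide values in auctions under interim IR. We also use Myerson's payment rule [M] and privacy amplification by weighted sampling (see [FMS]).

## 3. The rank contract

A player can report her exact rank without revealing anything about her data. If every report is verified with positive probability, we can pay data-dependent lump sums in expectation without changing incentives. We use these to equalize expected payments, and then arrange prizes to equalize the entire payment distribution.

**Lemma 6.** Let $0<q<c<1$ and $\eta>0$. Let $f:(0,1)\to[0,\infty)$ be measurable, and suppose that
$$b\ge f(r)+\varepsilon\alpha_j(c)\big(c-\mathbf 1\{r\le c\}\big)\quad\text{for all }j,r.\tag{1}$$
There is a one-player contract with payment $p\ge0$ and a sample bit $S$ such that:

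- (a) It is truthful, interim IR and perfectly data private. It is ex-post IR if $f\ge\varepsilon\alpha(c)$ on $(0,c]$.
- (b) The law of $p$ does not depend on the data $j$, and $\mathbb Ep\le b+\eta$.
- (c) $\Pr[S=1\mid j]=q$, and the data is read whenever $S=1$.
- (d) If $f$ is constant, then $\Pr[S=1\mid p,j]\le c$.

The following choices satisfy (1):

| $f(r)$ | $b$ |
|---|---|
| $\varepsilon\alpha(c)\mathbf 1\{r\le c\}$ | $\varepsilon\alpha(c)$ |
| $0$ | $\varepsilon c\alpha(c)$ |
| $\varepsilon\alpha(c)$ | $\varepsilon(1+c)\alpha(c)$ |

**Proof.** *Construction.* Put $t_\ell=1-(1-c)2^{-\ell}$ for $\ell\ge0$, so $t_0=c$. Choose positive probabilities $\tau_\ell$ summing to 1 such that
$$\tau_0\ge q/c,\qquad \delta:=\varepsilon\sum_{\ell\ge1}\tau_\ell\,\alpha(t_\ell)<\eta/2.$$
Define
$$\phi_j(r)=\varepsilon\sum_{\ell\ge0}\tau_\ell\,\alpha_j(t_\ell)\mathbf 1\{r\le t_\ell\},\qquad \bar\phi_j=\int_0^1\phi_j,$$
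$$y_j(r)=\phi_j(r)-\bar\phi_j-\tau_0f(r)+b+\eta/2.$$
By (1), $b\ge0$ and $y_j\ge-\tau_0b-\delta+b+\eta/2>0$. The $y_j$ have a common finite upper bound $M$ and a common integral $Y$.

Thus $Y_j(r)=\int_0^ry_j$ increases strictly and continuously from 0 to $Y$. Put $s_0=0$ and $s_\ell=\min_jY_j(t_\ell)$ for $\ell\ge1$, so that $s_\ell\uparrow Y$. For $r\in(0,1)$, let $\ell_j(r)$ be the unique $\ell\ge1$ with $s_{\ell-1}<Y_j(r)\le s_\ell$. Since $s_\ell\le Y_j(t_\ell)$,
$$r\le t_{\ell_j(r)}.\tag{2}$$

The player reports a rank $r\in(0,1)$ and thereby consents to the following procedure.

1. Draw $\Lambda$ with $\Pr[\Lambda=\ell]=\tau_\ell$. Read her data exactly when $r\le t_\Lambda$.
2. Pay $f(r)$ if $\Lambda=0$, and pay $\varepsilon\alpha(t_\Lambda)$ otherwise.
3. If her data was read, equals $j$, and $\Lambda=\ell_j(r)$, add a prize $M/\tau_\Lambda$ with probability $y_j(r)/M$.
4. If $\Lambda=0$ and $r\le c$, set $S=1$ with probability $q/(\tau_0c)$. In all other cases set $S=0$.

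Let $x$ indicate that her data is read. A truthful report is uniform whatever her data is, so (P) holds.

*Incentives.* By (2), the expected prize is $y_j(r)$. The expected payment is therefore
$$\tau_0f(r)+\delta+y_j(r)=\phi_j(r)+B_j,\qquad B_j:=b+\eta/2+\delta-\bar\phi_j.$$
Condition (1) with $r>c$ gives $\bar\phi_j\le b+\delta$, so $B_j\ge\eta/2>\delta$. Type $(j,u)$ reporting $r$ has expected utility
$$B_j+\varepsilon\sum_{\ell\ge0}\tau_\ell\big(\alpha_j(t_\ell)-\alpha_j(u)\big)\mathbf 1\{r\le t_\ell\}.$$
The report $r=u$ includes every positive term and no negative term. It is therefore optimal, and it gives nonnegative expected utility.

*Compensation when read.* If $u\le c$, she is always read, so interim IR gives $\mathbb E[p\mid x=1,j,u]\ge\varepsilon v$. If $u>c$, she is read only when $\Lambda\ge1$, and she then receives at least $\varepsilon\alpha(t_\Lambda)\ge\varepsilon v$. This proves perfect data privacy. If $f\ge\varepsilon\alpha(c)$ on $(0,c]$, every player who is read receives at least $\varepsilon\alpha(t_\Lambda)\ge\varepsilon v$. This proves (a).

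*Payment distribution.* Given $\Lambda=0$, the payment is $f(u)$, whose law does not depend on $j$. Given $\Lambda=\ell\ge1$, the fee and the prize size do not depend on $j$. Neither does the probability of winning, which is
$$\frac1M\int_{\{r:\ \ell_j(r)=\ell\}}y_j(r)\,dr=\frac{s_\ell-s_{\ell-1}}M.$$
Also $\mathbb Ep=\bar\phi_j+B_j\le b+\eta$. This proves (b).

Part (c) is immediate. For (d), $S=1$ requires $\Lambda=0$. On that event $p$ is constant, and $S=1$ has probability $q/\tau_0\le c$. ∎

**Proof of Theorem 1.** Offer the contract independently to every player, with slack $\eta/n$. Use the first choice of $f$ for ex-post IR and the second for interim IR. Output
$$\hat s=\frac1q\Big(\sum_{i:D_i=1}S_i+\mathrm{Lap}(1/\varepsilon)\Big).$$
Lemma 6 gives items 1, 2 and 5. The estimate is unbiased with variance $n_1(1-q)/q+2/(\varepsilon q)^2$, so Chebyshev's inequality gives item 4.

For item 3, let $D,D'$ differ at $i$, and condition on all other players' outcomes. For an output event $E$, let $g_z(p)$ be its probability when player $i$ is paid $p$ and contributes $z\in\{0,1\}$ to the sum. The Laplace density gives $\max_zg_z\le e^\varepsilon\min_zg_z$. Since $p_i$ has the same law under both databases,
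$$\Pr_D[E]\le\mathbb E\max_zg_z(p_i)\le e^\varepsilon\,\mathbb E\min_zg_z(p_i)\le e^\varepsilon\Pr_{D'}[E].\qquad∎$$

## 4. Proof of Theorem 2

### 4.1 The mechanism

To *buy at odds $\rho$* from a player, put $q=q(\rho)$ and $c=q(2\rho)\le2q$, and proceed according to the row.

- **(I)** Use the contract of [FL] with threshold $q$. The player accepts exactly when $u_i\le q$, and $S_i$ indicates acceptance. Pay $\varepsilon\alpha_{D_i}(q)S_i+\mathrm{Lap}(2\alpha(q))$, adding the noise whether or not she accepts.
- **(N)** Use Lemma 6 with $f=0$ and $\eta=\varepsilon c\alpha(c)$.
- **(X)** Use Lemma 6 with $f=\varepsilon\alpha(c)$ and the same $\eta$.

In each case:

- (i) $S_i$ is Bernoulli$(q)$, whatever $D_i$ is.
- (ii) Changing $D_i$ changes the law of $p_i$ by a factor of at most $e^{\varepsilon/2}$.
- (iii) $\Pr[S_i=1\mid p_i,D_i]\le2q$.

For (N) and (X), these follow from Lemma 6. For (I), the densities of $p_i$ given the various values of $(S_i,D_i)$ are within a factor $e^{\varepsilon/2}\le2$ of each other.

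Fix $\sigma\ge128/\varepsilon$. Call $\{i:D_i=1\}$ and its complement the two *classes*. Write $\rho_i$ for the odds used for player $i$. The *noisy count* of a set $J$ is
$$\sum_{i\in J}S_i/q(\rho_i)+\mathrm{Lap}(\sigma).$$

1. Independently assign each player to group $g\in\{1,2,\dots\}$ with probability $2^{-g}$.
2. Process the nonempty groups in decreasing order of $g$. Buy from the members of group $g$ at odds $g^2/\sigma$, and compute noisy counts of the two classes within the group. The group *passes* if both counts are at least $g^2\sigma$.
3. At the first passing group $G$, stop testing, and buy from all remaining players at odds $2^GG^2/\sigma$. If no group passes, everyone has been approached in step 2.
4. Compute fresh noisy counts $X^1$ of $\{i:D_i=1\}$ and $X^0$ of its complement. Output $X^1$ if $X^1\le X^0$, and output $n-X^0$ otherwise.

Each player receives one contract, which her own action cannot affect. Her data enters the view only if it is read. Dominant-strategy truthfulness, IR and perfect data privacy therefore follow from the single contracts. Note that $\rho_i\ge1/\sigma$, so every weight $1/q(\rho_i)$ is at most $2\sigma$.

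### 4.2 Privacy

Let $D,D'$ differ at $i$. Condition on the groups, on everything that happens before $i$'s group is approached, and on the outcomes of the other members of her group. Their joint law does not depend on $D_i$, and they determine $q=q(\rho_i)$.

Let $O$ consist of the remaining noisy counts and the later purchases. Player $i$ affects $O$ only by adding $S_i/q$ to at most two noisy counts. Given $S_i=0$, the law of $O$ is a fixed law $Q$. Given $S_i=1$, it is within a factor $e^{\pm\chi}$ of $Q$, where $\chi=2/(q\sigma)\le4$. Both statements remain true given $p_i$ and $D_i$.

We have $e^{-\chi}\ge1-\chi$ and $e^\chi-1\le14\chi$. By (iii), the law of $O$ given $(p_i,D_i)$ thus lies between $(1-4/\sigma)Q$ and $(1+56/\sigma)Q$. The ratio of these bounds is at most $e^{64/\sigma}\le e^{\varepsilon/2}$. Together with (ii), this shows that the whole output is $\varepsilon$-DP, even if all offers are published.

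### 4.3 The odds adapt to the database

**Lemma 7.** Let $\rho_*=(m+\sigma)/\sigma^2$. For every player $i$ and every $a>0$,
$$\mathbb E[\rho_i^a]=O_a(\rho_*^a),\qquad \mathbb E[1/\rho_i]=O(1/\rho_*).$$

**Proof.** For the analysis, imagine that every group is tested. Then $G$ is the largest nonempty passing group.

For a class of $N$ players, the test count $X$ in group $g$ is $\mathrm{Lap}(\sigma)$ plus $N$ independent terms. Each term equals a weight $w\le2\sigma$ with probability $2^{-g}/w$, and is zero otherwise. Put $\lambda=N2^{-g}/\sigma$. We have $\mathbb Ee^{\pm\mathrm{Lap}(\sigma)/(2\sigma)}=4/3$, and on $[0,1]$ we have $e^x-1\le2x$ and $1-e^{-x}\ge x/2$. Markov's inequality for $e^{\pm X/(2\sigma)}$ then gives
$$\Pr[X\ge g^2\sigma]\le\tfrac43e^{\lambda-g^2/2},\qquad \Pr[X<g^2\sigma]\le\tfrac43e^{g^2/2-\lambda/4}.\tag{3}$$

*Positive moments.* If $2^gg^2\ge4m/\sigma$, then (3) for the smaller class gives $\Pr[G=g]\le\frac43e^{-g^2/4}$. For every other $g$, we have $2^gg^2/\sigma\le4\rho_*$. Since $\rho_*\ge1/\sigma$,
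$$\mathbb E(\rho_i/\rho_*)^a\le\sum_g2^{-g}g^{2a}+4^a+\tfrac43\sum_g(2^gg^2)^ae^{-g^2/4}=O_a(1).$$

*The inverse moment.* If $m\le\sigma$, the bound $\rho_i\ge1/\sigma$ suffices. Otherwise put $\mu=(m-1)/\sigma$ and $\lambda_g=\mu2^{-g-1}$.

Let $\xi_g$ be the probability that group $g+1$, with player $i$ deleted, is empty or fails. Player $i$ is approached in step 2 as a member of group $g$ with probability at most $2^{-g}\xi_g$. Also $\Pr[G=g]\le\xi_g$, because deleting a player only lowers counts. Hence
$$\mathbb E[1/\rho_i]\le2\sigma\sum_{g\ge1}\frac{\xi_g}{2^gg^2}.$$

If $\lambda_g\ge4(g+1)^2$, then (3) gives
$$\xi_g\le e^{-\lambda_g}+\tfrac83e^{-\lambda_g/8}\le32/\lambda_g.$$
These $g$ contribute at most $\sum_g64/(\mu g^2)\le128/\mu$ to the sum. Every other $g$ has $2^gg^2>\mu/32$, so by geometric decay they contribute at most $64/\mu$. Thus $\mathbb E[1/\rho_i]=O(\sigma/\mu)=O(1/\rho_*)$. ∎

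### 4.4 Accuracy

Given the past, $S_i/q(\rho_i)$ has mean 1 and variance $1/\rho_i$. The final count of a class of size $N$ therefore has mean $N$. By orthogonality of martingale increments and Lemma 7, its variance is $O(\sigma^2z_N)$, where $z_N=1+N/(m+\sigma)$.

By Chebyshev's inequality, there is an absolute $A\ge1$ such that, with probability at least $2/3$, both classes have error at most their respective $A\sigma\sqrt{z_N}$. Assume this event.

The smaller class has noisy count at most $m+2A\sigma$. If the class used in step 4 has size $N$, it follows that
$$N-A\sigma\sqrt{z_N}\le m+2A\sigma.$$
Dividing by $m+\sigma$ gives $z_N\le3A+A\sqrt{z_N}\le4A\sqrt{z_N}$. The output error is therefore at most $4A^2\sigma$.

Take $\sigma=k/(5A^2)$ and $K=640A^2$. Then $\sigma\ge128/\varepsilon$, and the mechanism is $k$-accurate.

### 4.5 Payment

At odds $\rho$, player $i$'s expected payment in the three rows is at most, respectively,
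$$\varepsilon q(\rho)\alpha_{D_i}(q(\rho)),\qquad 2\varepsilon q(2\rho)\alpha(q(2\rho)),\qquad 3\varepsilon\alpha(q(2\rho)).$$
Each is a nondecreasing function $\psi$ with $\psi(2\rho)\le2\kappa\psi(\rho)$. With $a=\log_2(2\kappa)$, this implies
$$\psi(\rho)\le2\kappa\big(1+(\rho/\rho')^a\big)\psi(\rho')\quad\text{for all }\rho,\rho'>0.\tag{4}$$
Lemma 7 gives $\mathbb E\psi(\rho_i)=O_\kappa(\psi(\rho_*))$. Since $\rho_*=\Theta((m+k)/k^2)$, summing over $i$ proves the table.

For i.i.d. data, put $\theta=\min(\pi_1,1-\pi_1)$. Given $D_i$, the quantity $m(D)$ is stochastically dominated by $1+\mathrm{Bin}(n-1,\theta)$, whose $a$th moment is $O_a((1+n\theta)^a)$. A second application of (4) proves the averaged bounds. ∎

## 5. Proof of Theorem 4

Fix $i$ and $D_{-i}$. Since $F_j$ is continuous, $\alpha_j$ is strictly increasing.

Let $H_0,\dots,H_N$ be player $i$'s successive message histories, with $H_0$ empty. Pad the protocol so that her steps and the mechanism's steps alternate. If $D_i$ is read, record "read" and freeze the history. Otherwise, let a last mechanism step record $x_i$. Then $Z=1-x_i$ is a function of $H_N$.

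Until $D_i$ is read, the rest of the system depends on her type only through her messages. Each mechanism step is therefore a transition kernel on histories that does not depend on her type.

Let $\mathbb P_j$ denote probability when $D_i=j$, and let $\bar{\mathbb P}$ be the average of the $\mathbb P_j$. For a history $t$ of length $\ell$, define:

- $L_j(t)$, the density of the law of $H_\ell$ under $\mathbb P_j$ relative to its law under $\bar{\mathbb P}$;
- $z_j(t,u)$ and $w_j(t,u)$, the expectations of $Z$ and $p_i$ when she continues from $t$ as prescribed for type $(j,u)$.

On frozen histories $z_j=0$, and the next two facts are trivial there.

**Fact A.** *For $\mathbb P_j$-almost every $t$, two independent draws $u,u'$ from the posterior of her rank given $t$ almost surely satisfy*
$$(u-u')\big(z_j(t,u)-z_j(t,u')\big)\ge0.$$

On reaching $t$, type $(j,u)$ could draw $u'$ and continue as $(j,u')$ whenever that is strictly better. By BIC, this happens with probability zero. So almost surely
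$$w_j(t,u)+\varepsilon\alpha_j(u)z_j(t,u)\ge w_j(t,u')+\varepsilon\alpha_j(u)z_j(t,u').$$
By symmetry, the same holds with $u$ and $u'$ exchanged. Adding the two inequalities proves Fact A.

**Fact B.** *At a player step, $z_j(H_{\ell+1},u_i)=z_j(H_\ell,u_i)$ holds $\mathbb P_j$-almost surely.*

Let $u<u'$. The same addition of inequalities shows that $\mathbb EZ$ under any optimal strategy of type $(j,u)$ is at most $\mathbb EZ$ under any optimal strategy of type $(j,u')$. Hence, for all but countably many $u$, all optimal strategies give the same $\mathbb EZ$. Fix such a $u$.

At the step in question, let her draw two independent messages from her prescribed distribution. They almost surely give the same continuation utility, since otherwise choosing the better one would be profitable. Choosing the message with the larger $z_j$ is therefore optimal, and so is choosing the one with the smaller $z_j$. These two strategies give the same $\mathbb EZ$, so the two values of $z_j$ agree almost surely. Thus $z_j(H_{\ell+1},u)$ equals its conditional mean $z_j(H_\ell,u)$. This proves Fact B.

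**The invariant.** Let $Q_j(t,\cdot)$ be the quantile function of the posterior rank at $t$ under $\mathbb P_j$. For $s>0$, put
$$R_j(t,s)=\begin{cases}z_j\big(t,\,Q_j(t,1-s/L_j(t))\big),&s<L_j(t),\\[2pt]0,&s\ge L_j(t).\end{cases}$$
By Fact A, $R_j(t,\cdot)$ agrees almost everywhere with a nonincreasing nonnegative function. It is therefore determined almost everywhere by the numbers
$$W_j(t,y):=|\{s:R_j(t,s)>y\}|=L_j(t)\,\mathbb P_j[z_j(t,u_i)>y\mid H_\ell=t]$$
for rational $y>0$.

We show by backward induction on $\ell$ that, for $\bar{\mathbb P}$-almost every $t$, the functions $R_j(t,\cdot)$, $j\in[h]$, agree almost everywhere.

*Final histories.* Here $R_j(t,s)=Z(t)\mathbf 1\{s<L_j(t)\}$. By (P), the densities $L_j$ agree where $Z=1$.

*Mechanism steps.* Such a step changes neither $L_j$ nor the posterior rank. Hence $R_j(t,\cdot)$ is the average of $R_j(H_{\ell+1},\cdot)$ under a kernel that does not depend on $j$.

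*Player steps.* For any event $E$ determined by $H_\ell$, Fact B gives
$$\mathbb P_j[E,\ z_j(H_\ell,u_i)>y]=\mathbb P_j[E,\ z_j(H_{\ell+1},u_i)>y].$$
Equivalently, $W_j(t,y)=\bar{\mathbb E}[W_j(H_{\ell+1},y)\mid H_\ell=t]$. By induction, the right side does not depend on $j$.

At the empty history, $L_j=1$ and the rank is uniform. Thus $R_j(H_0,s)=1-a_j(1-s)$ for $0<s<1$, which proves the theorem. ∎

## 6. Lower bounds

### Proof of Theorem 3

Put $\theta=m/n\le1/2$, $\rho=(m+k)/k^2$ and $A_i=\Pr[x_i=1\mid u_i>c]$. We first show that
$$\sum_iA_i\ge nc/16.\tag{5}$$

Let $T\sim\mathrm{Bin}(n,\theta)$ be the size of the class with probability $\theta$. Either $\hat s$ or $n-\hat s$ is a $k$-accurate estimate $\hat T$ of $T$.

Let $I=\{i:x_i=1\}$. Applying (P) one coordinate at a time shows that the law of $V$ on $\{I=J\}$ depends on $D$ only through $D_J$. Consequently:

- (a) $x_i$ is independent of $D_i$.
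- (b) Given $(V,D_I)$, the entries outside $I$ are i.i.d. from $\pi$.
- (c) The likelihood ratio of $(V,D_I)$ under populations $\pi$ and $\pi'$ is $\prod_{i\in I}\pi(D_i)/\pi'(D_i)$.

The largest point mass of $\mathrm{Bin}(U,\theta)$ is $O(1/\sqrt{U\theta})$. Fix an absolute $C_1\ge4$ such that, whenever $U\theta>C_1k^2$, every interval of length $2k$ has probability at most $1/3$ under this law.

**Case 1: $m\ge8C_1k^2$.** Put $U_0=C_1k^2/\theta$. By (b), the estimate succeeds with conditional probability at most $1/3$ when $n-|I|>U_0$. Accuracy therefore forces $\Pr[n-|I|\le U_0]\ge1/2$.

If $\gamma\le1/(16C_1)$, then $1+\gamma\rho\le m/(4C_1k^2)$. So $\nu:=n(1-c)\ge4U_0\ge16$. By Chebyshev's inequality, with probability at least $3/4$, at least $\nu/2$ players have $u_i>c$.

Both events hold with probability at least $1/4$. When they do, at least $\nu/4$ players have both $u_i>c$ and $x_i=1$. Hence $(1-c)\sum_iA_i\ge\nu/16$, which implies (5).

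**Case 2: $m<8C_1k^2$.** Let $\theta'=\theta+Ck/n$ for a large absolute constant $C$. If $\gamma\le1/(4C)$, then $\theta'\le3/4$. Obtain $\pi'$ by changing the rarer class's probability to $\theta'$, keeping the conditional distributions within the classes. If $\theta=0$, choose that class's conditional distribution arbitrarily.

Under $\pi$ and $\pi'$, the means of $T$ are $m$ and $m+Ck$, and both variances are at most $(8C_1+C)k^2$. Choose $C$ so that, by Chebyshev's inequality, $T$ is within $(C/2-1)k$ of its mean with probability at least $11/12$ in both cases.

The event $\{\hat T<m+Ck/2\}$ then has probability at least $7/12$ under $\pi$ and at most $5/12$ under $\pi'$. By Pinsker's inequality, the Kullback–Leibler divergence between the two laws of $(V,D_I)$ is at least $1/18$. By (a) and (c), this divergence equals $\mathbb E|I|\cdot\mathrm{KL}(\pi\|\pi')$. Moreover,
$$\mathrm{KL}(\pi\|\pi')\le\frac{(\theta'-\theta)^2}{\theta'(1-\theta')}\le\frac{4C^2}{n\rho}.$$
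Thus $\mathbb E|I|\ge n\rho/(72C^2)\ge2nc$, provided $\gamma\le1/(144C^2)$. Players with $u_i\le c$ contribute at most $nc$ to $\mathbb E|I|$, so (5) follows.

**From participation to payment.** Set $D_i=j$ and average over $D_{-i}$. Let $P_j(u)$ and $a_j(u)$ be the expectations of $p_i$ and $x_i$ at rank $u$. BIC implies that $a_j$ is nonincreasing and that, for $u<u'$,
$$P_j(u)-P_j(u')\ge\varepsilon\alpha_j(u)\big(a_j(u)-a_j(u')\big)\ge0.$$
Interim IR gives $P_j\ge\varepsilon\alpha_ja_j$. By Theorem 4, the average of $a_j$ on $(c,1)$ equals $A_i$ for every $j$. Hence
$$\int_0^1P_j\ \ge\ \frac1{1-c}\int_c^1P_j\ \ge\ \varepsilon\alpha_j(c)A_i.\tag{6}$$
Averaging over $j\sim\pi$, summing over $i$ and using (5) gives the first bound.

If $p_i$ is nonnegative and $\varepsilon$-DP, changing $D_i$ changes its expectation by a factor of at most $e^\varepsilon$. Applying (6) to a $j$ that maximizes $\alpha_j(c)$ gives $\mathbb Ep_i\ge e^{-\varepsilon}\varepsilon\alpha(c)A_i$. The second bound follows. ∎

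### Proof of Proposition 5

Keep the notation above, and let $U_j=P_j-\varepsilon\alpha_ja_j$ be player $i$'s expected utility. The nonincreasing function $P_j$ has a limit $b_j$ as $u\to1$. Since costs are unbounded and $P_j\le B$, interim IR gives $a_j(u)\to0$.

Type $(j,u)$ can imitate type $(j',u')$ until her data is read. Therefore
$$U_j(u)\ge P_{j'}(u')-\big(B+\varepsilon\alpha_j(u)\big)a_{j'}(u').$$
Letting $u'\to1$ gives $b_{j'}\le U_j(u)\le P_j(u)$ for all $j,j'$. Hence $b_1=b_2=:b$, and $U_j(u)\to b$ as $u\to1$.

The envelope formula [M] now gives $U_j(u)=b+\varepsilon\int_u^1a_j\,d\alpha_j$. We have $\alpha_2=2\alpha_1$, and $a_1=a_2$ almost everywhere by Theorem 4. Thus $P_2-b=2(P_1-b)$ almost everywhere.

Put $\Delta=\int_0^1(P_1-b)$. The function $P_1-b$ is nonincreasing and at least $\varepsilon\alpha_1a_1$, so $\Delta\ge\varepsilon\alpha_1(c)A_i$ as in (6). The expected payments for the two data values are $b+\Delta$ and $b+2\Delta$. Differential privacy gives $b+2\Delta\le e^\varepsilon(b+\Delta)$, and so
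$$\mathbb Ep_i\ge b+\Delta\ge\frac{\Delta}{e^\varepsilon-1}\ge\tfrac12\alpha_1(c)A_i.$$
Summing over $i$ and using (5) completes the proof. ∎
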